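\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vv}{\mathsf v}
\newcommand{\sss}{\mathsf s}

\title[The moduli of colored partition identities]{The moduli of the Sandon--Zanello colored partition identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sandon and Zanello proved or conjectured some forty identities for colored partitions into distinct parts. Each is given by twelve pairs of residues modulo some $C$, and each fails for exactly one integer. We show that every primitive identity of this kind has $C\le 78$, and that this bound is attained. Allowing either parity for the number of parts, we prove that exactly $26$ moduli occur, and for each of them we find the largest possible discrepancy at the exceptional integer. The list includes $32$, $40$ and $48$, thanks to three identities whose colorings are not given by eta quotients.
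\end{abstract}

\maketitle

\section{Introduction}

Berndt \cite{Be} turned five modular equations of Schr\"oter, Russell and Ramanujan into identities for colored partitions. Building on bijections of Warnaar \cite{Wa} and Kim \cite{Ki}, Sandon and Zanello \cite{SZ1} placed these identities in a common framework. In \cite{SZ2} they specialized it to twelve pairs of residues with a common modulus $C$, proved a dozen further identities, and conjectured thirty more, with moduli up to $50$. All thirty were proved by Berndt and Zhou \cite{BZ1,BZ2}; see also Baruah and Boruah \cite{BaBo}.

These papers exhibit identities. Here we ask which identities can exist. Every identity in \cite{SZ2} fails for one integer, by an amount that we call its defect. We prove that a primitive identity of modulus $C$ and defect $\delta>0$ satisfies $\delta\varphi(C)\le24$, where $\varphi$ is Euler's function. We then determine exactly which moduli occur, and the largest defect for each (Theorem \ref{main}). In particular, there are finitely many such identities, and the largest modulus is $78$. We do not list all the identities of each modulus.

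An identity amounts to two cosets of the lattice $D_{12}$ whose theta series differ by $\delta\eta^{12}$. Our main observation is that this forces at least $\delta\varphi(C)$ unit vectors into a single integral lattice of rank $12$, which has room for only $24$. That lattice is a neighbor in the sense of Kneser \cite{Kn}.

Duncan and Mack-Crane \cite{DM} attach an eta-product identity to each automorphism of the Leech lattice. After a modular transformation, theirs are relations between cosets of $D_{12}$ of the kind above (see also \cite{FJ}). Of the examples in Section 4, we claim novelty only for those of moduli $32$, $40$ and $48$. The others appear to be cases of the identities of \cite{DM}, and we prove them directly in order to keep track of parities. The three new ones come from Jacobi's four-parameter identity, which Garvan and Yesilyurt \cite{GY} used similarly for partitions with unrestricted multiplicities.

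\section{Preliminary results}

For a list of integers $a=(a_1,\dots,a_r)$, a modulus $M\ge1$ and a parity $\epsilon\in\{0,1\}$, put
\[
[a]_M^{\pm}=\prod_{i=1}^r\prod_{k\ge0}(1\pm q^{a_i+kM})(1\pm q^{M-a_i+kM}),\qquad
G_M^\epsilon(a)=\frac{[a]_M^++(-1)^\epsilon[a]_M^-}{2}.
\]
By the Jacobi triple product, which Warnaar's bijection proves combinatorially,
\begin{equation}\label{jtp}
G_M^\epsilon(a)=\prod_{k\ge1}(1-q^{kM})^{-r}\sum_{\substack{d\in\Z^r\\ \sum d_i\equiv\epsilon\ (2)}}q^{M\sum\binom{d_i}2+a\cdot d}.
\end{equation}
Replacing an entry $a_i$ by $M-a_i$ changes nothing. Also, $G_M^\epsilon(-a_1,a_2,\dots)=q^{-a_1}G_M^{1-\epsilon}(a)$.

Let $A$ and $B$ be lists of twelve integers in $[0,C/2]$. For each $i$, let $S$ contain one copy of the positive integers congruent to $A_i$ modulo $C$, and one copy of those congruent to $-A_i$. Define $T$ from $B$ likewise. If no $A_i$ is zero, $G^\epsilon_C(A)$ counts the partitions into distinct elements of $S$ whose number of parts has parity $\epsilon$. If $h\ge1$ of the $A_i$ are zero, it is $2^{h-1}$ times the generating function of all partitions into distinct elements of $S$, and $\epsilon$ is irrelevant. As in \cite{SZ2}, $D_S(N)$ denotes the number of these partitions of $N$ when $\epsilon=1$.

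We call the data $(A,\epsilon,B,\epsilon',m)$, with $m\in\Z$, an \emph{identity of modulus $C$} if
\begin{equation}\label{id}
G_C^\epsilon(A)-q^mG_C^{\epsilon'}(B)\quad\text{has finitely many nonzero terms.}
\end{equation}
The equivalent conditions of \cite[Theorem 2.1]{SZ2}, one of which reads $D_S(N)=2^pD_T(N-m)$ for $N\ge N_0$, are the case $\epsilon=\epsilon'=1$. We ignore the order of the entries, the order of the two sides, and irrelevant parities. An identity is \emph{primitive} if $\gcd(C,A_1,\dots,B_{12})=1$. Every identity arises from a primitive one by replacing $q$ with a power of $q$. By Lemma \ref{theta} below, the difference in \eqref{id} has at most one term. The absolute value of its coefficient is the \emph{defect}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] A primitive identity of modulus $C$ and nonzero defect exists if and only if $C$ is even and at most $32$, or
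\[C\in\{36,\,40,\,42,\,46,\,48,\,50,\,60,\,66,\,70,\,78\}.\]
\item[(ii)] For these $C$, the largest defect of a primitive identity is $\lfloor16/\varphi(C)\rfloor$ if $4\mid C$, and $\lfloor24/\varphi(C)\rfloor$ otherwise, except that it is $3$ for $C=18$.
\item[(iii)] Exactly nine primitive identities have defect $24/\varphi(C)$, one for each of $C=2$, $6$, $10$, $14$, $26$, $30$, $42$, $70$, $78$.
\item[(iv)] Every modulus in (i) other than $60$ and $70$ occurs with $\epsilon=\epsilon'=1$ and nonzero defect. The modulus $70$ does not.
\end{enumerate}
\end{theorem}

Let $L=D_{12}$ be the lattice of vectors in $\Z^{12}$ with even sum. Its automorphisms are the signed permutations. The \emph{norm} of $x$ is $|x|^2$. The dual lattice $L^*=\Z^{12}\cup(\Z+\frac12)^{12}$ consists of $L$, where norms are even, and three more classes, where norms are odd. These are $\vv=\Z^{12}\setminus L$, which contains the $24$ unit vectors of $L^*$, and two \emph{spinor classes}, of minimal norm $3$.

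Write $e(x)=e^{2\pi ix}$ and $Q=e(\tau)$, so that $\eta^{12}=Q^{1/2}\prod_{k\ge1}(1-Q^k)^{12}$. Put
\[
\theta_u=\sum_{\zeta\in u+L}Q^{|\zeta|^2/2},\qquad \tr u=\sum_{i=1}^{12}\big(e(u_i)+e(-u_i)\big).
\]
For $y,z\in\mathbb R^{12}$ and $\alpha\in L^*/L$, put
\[
F_\alpha[y,z](\tau)=\eta(\tau)^{-12}\sum_{\zeta\in y+\alpha}e\big(z\cdot\zeta-\tfrac12\,y\cdot z\big)\,Q^{|\zeta|^2/2}.
\]
The following transformation laws are standard.

\begin{lemma}\label{mod}
We have
\begin{equation}\label{poisson}
(\theta_u/\eta^{12})(-1/\tau)=\tfrac12\,\eta(\tau)^{-12}\sum_{\lambda\in L^*}e(u\cdot\lambda)\,Q^{|\lambda|^2/2}.
\end{equation}
If $\gamma\in SL_2(\Z)$ has top row $(j,k)$ and $\sss$ is a spinor class, then
\[(F_\vv-F_\sss)[y,0](\gamma\tau)=(F_\vv-F_\sss)[jy,ky](\tau).\]
If moreover $\gamma\equiv I\pmod 2$, then $F_0[y,0](\gamma\tau)=F_0[jy,ky](\tau)$.
\end{lemma}

\begin{proof}
A direct computation and Poisson summation give, respectively,
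\begin{align*}
F_\alpha[y,z](\tau+1)&=-(-1)^{|\alpha|^2}F_\alpha[y,y+z](\tau),\\
F_\alpha[y,z](-1/\tau)&=\tfrac12\sum_{\beta\in L^*/L} e(\alpha\cdot\beta)F_\beta[z,-y](\tau).
\end{align*}
The second formula contains \eqref{poisson}. The two $4\times4$ matrices appearing here fix both differences $F_\vv-F_\sss$. On the pair formed by $F_0$ and the sum of the other three functions, they act by $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ and $\frac12\left(\begin{smallmatrix}1&1\\3&-1\end{smallmatrix}\right)$. Hence they are involutions whose product has order $3$, and they define a representation $\rho$ of $SL_2(\Z/2)\cong S_3$. The vector $F=(F_\alpha)$ then satisfies $F[y,z](\gamma\tau)=\rho(\gamma)F[(y,z)\gamma](\tau)$ for all $\gamma$, since it does so for the two generators.
\end{proof}

Given $(A,\epsilon)$, put $a_i=\frac12-A_i/C$, $u=(\epsilon,0,\dots,0)-a$ and $\kappa_A=C(1-|a|^2)/2$. Define $w$ and $\kappa_B$ from $(B,\epsilon')$ in the same way. With $Q=q^C$, completing the square in \eqref{jtp} gives
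\[G_C^\epsilon(A)=q^{\kappa_A}\,\theta_u/\eta^{12}.\]
Up to signed permutations, every rational coset $u+L$ arises in this way. Indeed, take $a_i$ to be the distance from $u_i$ to $\Z$, and take $\epsilon=0$ exactly when $u+L$ contains a shortest vector of $u+\Z^{12}$.

\begin{lemma}\label{theta}
Condition \eqref{id} holds if and only if $m=\kappa_A-\kappa_B$ and, for some $\delta$,
\begin{equation}\label{cos}
\theta_u-\theta_w=\delta\eta^{12}.
\end{equation}
In that case the difference in \eqref{id} is $\delta q^{\kappa_A}$, and $\tr u-\tr w=2\delta$.
\end{lemma}

\begin{proof}
Put $f_u(t)=(\theta_u/\eta^{12})(it)$. By \eqref{poisson}, as $t\to0^+$,
\[f_u(t)=\tfrac12e^{\pi/t}+\tfrac12\tr u+O(e^{-\pi/t}).\]
If \eqref{id} holds, then $f_u(t)-e^{-\beta t}f_w(t)$, where $\beta=2\pi(m+\kappa_B-\kappa_A)/C$, is a finite linear combination of exponentials in $t$. It stays bounded as $t\to0^+$, so $\beta=0$. It is then an entire function equal to $\frac12(\tr u-\tr w)+O(e^{-\pi/t})$, so it is constant. The converse is clear.
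\end{proof}

Until the end of Section 3 we fix a primitive identity of nonzero defect, with its sides ordered so that $\delta>0$. Let $n$ be the order of $u$ modulo $L^*$, so that $u\cdot L+\Z=\frac1n\Z$. Let $\bar n=\operatorname{lcm}(2,n)$.

\begin{lemma}\label{normal}
The vector $w$ also has order $n$ modulo $L^*$. We may choose $u$ and $w$ within their cosets so that $|u|^2=1$ and $|w|^2$ is an odd integer. Both have order $\bar n$ modulo $L$, and $n\mid C\mid\bar n$.
\end{lemma}

\begin{proof}
The coefficient of $Q^{1/2}$ in \eqref{cos} shows that $u+L$ contains a unit vector, which we take as $u$. Modulo $1$, the exponents of $\theta_u$ fill the coset $\frac12+\frac1n\Z$. Those of $\theta_w$ fill a coset of $\frac1{n'}\Z$, where $n'$ is the order of $w$ modulo $L^*$. By \eqref{cos}, the second coset lies in the first and misses at most the class of $\frac12$. So they are equal, unless $n=2$ and $w\in L$. In that case $\theta_w$ would have a constant term, which $\theta_u-\delta\eta^{12}$ does not have. This proves the first two claims.

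The vectors $nu,nw\in L^*$ now have norms congruent to $n$ modulo $2$. So they lie in $L$ exactly when $n$ is even, which gives the third claim. By primitivity, $C$ is the least common denominator of the numbers $u_i+\frac12$ and $w_i+\frac12$. Hence $Cu\in L^*$ and $C\mid\bar n$.
\end{proof}

We keep this choice of $u$ and $w$. Let $\sigma_u(j,k)$ be the sum of $e(ku\cdot\zeta)$ over the unit vectors $\zeta\in ju+L$, and define $\sigma_w(j,k)$ likewise.

\begin{lemma}\label{cusp}
If $j$ is odd, $k$ is even and $\gcd(j,k)=1$, then $\sigma_u(j,k)-\sigma_w(j,k)=\delta$.
\end{lemma}

\begin{proof}
Some $\gamma\equiv I\pmod2$ in $SL_2(\Z)$ has top row $(j,k)$. Applying Lemma \ref{mod} to \eqref{cos} gives $F_0[ju,ku]-F_0[jw,kw]=\delta$. The factors $e(-jk|u|^2/2)$ and $e(-jk|w|^2/2)$ equal $1$. Now multiply by $\eta^{12}$ and compare the coefficients of $Q^{1/2}$.
\end{proof}

\section{The restrictions on the modulus}

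Put
\[K=\{\lambda\in L:u\cdot\lambda\in\Z\},\qquad \Lambda=K+\Z u.\]
The lattice $\Lambda$ is integral. We have $[L:K]=n$ and $[\Lambda:K]=\bar n$, so $\det\Lambda=4n^2/\bar n^2$.

\begin{lemma}\label{frame}
We have $\delta\varphi(C)\le24$. If $n$ is even, then $\delta\varphi(C)\le16$.
\end{lemma}

\begin{proof}
Note that $\varphi(C)=\varphi(\bar n)$. Let $j$ be prime to $\bar n$. Every term of $\sigma_u(j,\bar n)$ and of $\sigma_w(j,\bar n)$ equals $1$. So, by Lemma \ref{cusp}, the coset $ju+L$ contains at least $\delta$ unit vectors. If $ju+\lambda$ is one of them, then
\[1=j^2+2j\,u\cdot\lambda+|\lambda|^2.\]
Since $j$ is odd and $|\lambda|^2$ is even, $j\,u\cdot\lambda$ is an integer. So is $n\,u\cdot\lambda$, and therefore $\lambda\in K$.

Thus $\Lambda$ contains at least $\delta\varphi(C)$ unit vectors. Two distinct unit vectors of an integral lattice are opposite or orthogonal. Hence, if $\Lambda$ has $2r$ of them, then $\Lambda\cong\Z^r\oplus\Lambda_1$ and $r\le12$.

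Now let $n$ be even, so that $\det\Lambda=4$. Put $K'=\{\lambda\in L^*:u\cdot\lambda\in\Z\}$. Since $u$ has order $n$ modulo both $L$ and $L^*$, we have $[L^*:K']=[K'+\Z u:K']=n$. It follows that $K'+\Z u$ contains $\Lambda$ with index $4$. It also lies in $\Lambda^*$, so it equals $\Lambda^*$. In particular, all norms in $\Lambda^*$ are integers.

The lattice $\Lambda_1^*$ therefore has minimal norm at least $1$, determinant $\frac14$, and rank $h=12-r\ge1$. Hermite's inequality gives $1\le(4/3)^{(h-1)/2}\,4^{-1/h}$, which is false for $h\le3$. Hence $r\le8$.
\end{proof}

We shall use the following fact, obtained by reducing modulo a prime ideal above $p$. If an integer is a signed sum of roots of unity whose orders are powers of a prime $p$, then it is congruent modulo $p$ to the sum of the signs.

\begin{lemma}\label{34}
We have $n\ne34$.
\end{lemma}

\begin{proof}
Suppose $n=34$. Then $\delta=1$ by Lemma \ref{frame}. The vectors $17u$ and $17w$ lie in $\frac12\Z^{12}\setminus\Z^{12}$. A unit vector of that set has four entries $\pm\frac12$, and a coset of $L$ contains either $0$ or $8$ such vectors. So each of $\sigma_u(17,2)$ and $\sigma_w(17,2)$ is a sum of $0$ or $8$ seventeenth roots of unity. Lemma \ref{cusp} then gives $1\equiv0$ or $\pm8\pmod{17}$, which is false.
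\end{proof}

\begin{lemma}\label{odd}
Let $n$ be odd. Then $C=2n$, and one of $\pm\delta$ is a sum of twenty-four $n$th roots of unity. Moreover, after reordering, $A_i+B_i=C/2$ for all $i$.
\end{lemma}

\begin{proof}
Let $g$ be the automorphism of $\mathbb Q(e(1/n))$ that squares the $n$th roots of unity. There are two cases for $u$, and likewise for $w$.
\begin{itemize}
\item If $nu\in\vv$, then $\sigma_u(n,2)=\tr(2u)=g(\tr u)$.
\item If $nu$ lies in a spinor class, then $\sigma_u(n,2)=0$. The numbers $-e(u_i)$ are $n$th roots of unity, so $\tr(2u)=-g(\tr u)$.
\end{itemize}
Apply Lemma \ref{cusp} with $(j,k)=(n,2)$. If neither of $nu,nw$ lies in $\vv$, we get $\delta=0$. If both do, we get $\delta=g(\tr u-\tr w)=2\delta$. So exactly one does, and the corresponding numbers $u_i+\frac12$ or $w_i+\frac12$ have even denominators. Hence $C=2n$.

If $nu\in\vv$, then $\tr(2u)=\delta$ and $\tr(2u)+\tr(2w)=2\delta$. If $nw\in\vv$, then $\tr(2w)=-\delta$ and $\tr(2u)+\tr(2w)=-2\delta$. In both cases
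\begin{equation}\label{traces}
\tr(2u)=\tr(2w)=\pm\delta,
\end{equation}
which proves the second claim.

For the last claim, put
\[
P_x(t)=\prod_{i=1}^{12}\ \prod_{k\ge1\text{ odd}}(1+e(x_i)t^k)(1+e(-x_i)t^k)
=\prod_{k\ge1}(1-t^{2k})^{-12}\sum_{\lambda\in\Z^{12}}e(x\cdot\lambda)t^{|\lambda|^2}.
\]
By \eqref{poisson} and \eqref{cos},
\[\sum_{\lambda\in L^*}\big(e(u\cdot\lambda)-e(w\cdot\lambda)\big)Q^{|\lambda|^2/2}=2\delta\eta^{12}.\]
The right side has no integral powers of $Q$, so the sum over $\lambda\in L$ vanishes. Applying $g$, we see that $P_{2u}$ and $P_{2w}$ have the same even part.

Let $O_1$ and $O_2$ be their odd parts, and let $R=O_1-O_2$. By \eqref{traces}, $O_1+O_2$ has order $1$ in $t$, while $R$ has no linear term. Since $P_x(t)P_x(-t)=P_{2x}(-t^2)$, we have
\[-R(t)\big(O_1(t)+O_2(t)\big)=(gR)(-t^2).\]
If $R$ had finite order $r$, this would give $r+1=2r$, which is impossible since $r>1$. Hence $P_{2u}=P_{2w}$.

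The coefficients of $\log P_x$ determine $\tr x,\tr(2x),\tr(3x),\dots$ in turn. So the multisets $\{e(\pm2u_i)\}$ and $\{e(\pm2w_i)\}$ coincide. Squaring permutes the $n$th roots of unity, so $\{e(\pm u_i)\}=\{-e(\pm w_i)\}$. This is the last claim.
\end{proof}

\begin{lemma}\label{tight}
Suppose that $\delta\varphi(C)=24$. Then the identity is determined by $C$, and $C\ne90$.
\end{lemma}

\begin{proof}
By Lemmas \ref{frame} and \ref{odd}, $n$ is odd and $C=2n$. Let $c:\Lambda\to\Z/2n$ be the homomorphism with kernel $K$ and $c(u)=1$. By the proof of Lemma \ref{frame}, $\Lambda$ has an orthonormal basis $f_1,\dots,f_{12}$ such that the residues $\pm c(f_i)$ run $\delta$ times through the units modulo $2n$. So the pair $(\Lambda,c)$ depends only on $n$, up to isometry.

Choose $\lambda\in L$ with $u\cdot\lambda\equiv1/n\pmod1$. Then $L=K+\Z\lambda$, and
\begin{equation}\label{lam}
|\lambda|^2\in2\Z,\qquad \lambda\cdot\nu\equiv c(\nu)/n\pmod1\quad\text{for all }\nu\in\Lambda.
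\end{equation}
Suppose $\lambda+\nu$ also satisfies \eqref{lam}. Then $\nu\in\Lambda^*=\Lambda$. Comparing norms, and using $|\nu|^2\equiv c(\nu)\pmod2$, we get $2c(\nu)/n+c(\nu)\in2\Z$. This forces $2n\mid c(\nu)$, that is, $\nu\in K$.

Thus $(\Lambda,c)$ determines $L$ and the coset $u+L$, and hence $A$ and $\theta_u$. Lemma \ref{odd} then determines $B$. Finally, \eqref{cos} determines $\theta_w$, and with it $\epsilon'$ whenever that parity is relevant.

By \eqref{lam}, the coordinates of $n\lambda$ in the basis $f_i$ are integers congruent to $c(f_i)$ modulo $n$. Therefore $\sum c(f_i)^2\equiv0\pmod n$. For $n=45$, however, this sum is congruent to $4(1+4+7)\equiv3$ modulo $9$.
\end{proof}

\begin{theorem}\label{nec}
The modulus of a primitive identity of nonzero defect is one of those in Theorem \ref{main}(i), and its defect is at most the value in Theorem \ref{main}(ii).
\end{theorem}

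\begin{proof}
By Lemmas \ref{normal} and \ref{odd}, $C=\bar n$. If $4\mid C$, then $n=C$ and $\delta\varphi(C)\le16$. This leaves
\[C=4,\,8,\,12,\,16,\,20,\,24,\,28,\,32,\,36,\,40,\,48,\,60.\]
Otherwise $C/2$ is odd and $\delta\varphi(C)\le24$. This leaves
\[C/2=1,3,5,\dots,27,\ 33,\ 35,\ 39,\ 45.\]
The modulus $90$ is excluded by Lemma \ref{tight}. It remains to exclude
\[(C,\delta)=(34,1),\ (38,1),\ (54,1),\ (18,4).\]
In these cases $n=C/2$, by Lemmas \ref{frame} and \ref{34}, so $n$ is a power of a prime $p$. Lemma \ref{odd} gives $\pm\delta\equiv24\pmod p$, which fails in all four cases.
\end{proof}

\section{The colored partition identities}

We now show that Theorem \ref{nec} is sharp, starting with the moduli divisible by $4$. The next lemma is a form of Jacobi's four-parameter identity. The bijection behind its first formula is essentially that of Kim \cite{Ki}.

\begin{lemma}\label{jacobi}
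Let $a=(a_1,a_2,a_3,a_4)$ have sum $M+2m$, and let $a-m$ be the list with entries $a_i-m$. Put $z=(m,\ a_1+a_2-m,\ a_1+a_3-m,\ a_1+a_4-m)$. Then
\[G_M^1(a)=q^mG_M^1(a-m),\qquad G_M^0(a)-q^mG_M^0(a-m)=[z]_M^-.\]
\end{lemma}

\begin{proof}
Put $V(d)=M\sum\binom{d_i}2+a\cdot d$. The involution $d\mapsto d'=d+\frac12(1-\sum d_i)(1,1,1,1)$ satisfies $\sum d_i'=2-\sum d_i$ and
\[V(d')=M\sum\binom{d_i}2+(a-m)\cdot d+m.\]
It permutes the integer vectors with odd sum, so the first formula follows from \eqref{jtp}.

It also exchanges the integer vectors with even sum and the half-integer vectors with even sum. Together these form the lattice with orthonormal basis
\[\tfrac12(1,1,1,1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,-1,-1,1).\]
If $d$ has coordinates $k=(k_1,\dots,k_4)$ in this basis, then $V(d)=M\sum\binom{k_i}2+z\cdot k$, and $d$ is an integer vector exactly when $\sum k_i$ is even. So the left side of the second formula equals $G_M^0(z)-G_M^1(z)=[z]^-_M$.
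\end{proof}

\begin{lemma}\label{four}
For each row of the table below, with $M=C/2$, we have
\[G_C^1(X,\,M+X,\,a)-q^mG_C^1(X,\,M+X,\,a-m)=\delta q^{X_1}.\]
\[
\begin{array}{c|c|c|c|c|c}
C&X&m&a&z&\delta\\ \hline
4&(1,1,1,1)&2&(2,2,2,2)&(2,2,2,2)&8\\
8&(1,1,1,3)&2&(2,2,4,4)&(2,2,4,4)&4\\
12&(1,1,1,5)&2&(4,4,4,4)&(2,6,6,6)&4\\
16&(1,1,3,5)&2&(2,4,6,8)&(2,4,6,8)&2\\
20&(1,1,3,7)&2&(4,4,8,8)&(2,6,10,10)&2\\
24&(1,1,5,7)&4&(2,8,8,14)&(4,6,6,12)&2\\
24&(1,3,5,5)&2&(2,4,10,12)&(2,4,10,12)&1\\
28&(1,3,5,7)&2&(2,6,10,14)&(2,6,10,14)&1\\
32&(1,3,5,9)&2&(2,8,12,14)&(2,8,12,14)&1\\
36&(1,3,5,11)&2&(4,8,12,16)&(2,10,14,18)&1\\
40&(-1,3,7,9)&4&(-2,16,16,18)&(4,10,10,12)&1\\
48&(-1,5,7,11)&6&(-2,16,20,26)&(6,8,12,18)&1\\
60&(1,7,11,13)&6&(2,14,22,34)&(6,10,18,30)&1
\end{array}
\]
\end{lemma}

\begin{proof}
Put $X'=X-X_1$. Each row has the following properties.
\begin{enumerate}
\item[(a)] $\sum a_i=C+2m$, and $z$ is the list given by Lemma \ref{jacobi}.
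\item[(b)] $\sum X_i=M+2X_1$, and $\delta=2^{h-1}$, where $h$ is the number of zeros in $X'$.
\item[(c)] The lists $(z,2X')$ and $(X',M-X')$ agree, up to order and up to replacing entries $x$ by $C-x$.
\end{enumerate}
Since $[X,M+X]_C^\pm=[X]_M^\pm$, the left side of the claimed formula is
\[G_M^0(X)\big(G_C^1(a)-q^mG_C^1(a-m)\big)+G_M^1(X)\big(G_C^0(a)-q^mG_C^0(a-m)\big).\]
By (a) and Lemma \ref{jacobi}, this equals $G_M^1(X)[z]_C^-$. By (b) and Lemma \ref{jacobi},
\[G_M^1(X)=q^{X_1}G_M^1(X')=\tfrac12q^{X_1}[X']_M^+=\delta q^{X_1}\prod_{s\in E}(1+q^s),\]
where $E$ is the multiset of positive exponents in the factors of $[X']_M^+$. Property (c) says that $E$ is the union of $2E$ and the multiset of exponents in the factors of $[z]_C^-$. Hence
\[\prod_{s\in E}(1+q^s)=\prod_{s\in E}\frac{1-q^{2s}}{1-q^s}=\frac1{[z]_C^-}.\qedhere\]
\end{proof}

After its entries are moved into $[0,C/2]$, each row becomes a primitive identity of defect $\delta$. Each negative entry reverses a parity. So $\epsilon=\epsilon'=1$ in every row, except for $C=60$ and the first row with $C=24$.

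We spell out three of the rows. In every identity of \cite{SZ2}, the number of copies of a part depends only on its greatest common divisor with $C$. That is not so for these three.

\begin{theorem}\label{exotic}
\begin{enumerate}
\item[(i)] Let $S$ and $T$ each contain the odd positive integers. Modulo $32$, add the classes $\pm2,\pm8,\pm12,\pm14$ to $S$. Add the classes $\pm6,\pm10,\pm12$ and two copies of the class $0$ to $T$. Then $D_S(N)=D_T(N-2)$ whenever $N\ge2$.
\item[(ii)] Let $S$ and $T$ each contain the positive integers prime to $10$. Modulo $40$, add the classes $\pm2,\pm18$ and two copies of $\pm16$ to $S$. Add the classes $\pm6,\pm14$ and two copies of $\pm12$ to $T$. Then $D_S(N)=D_T(N)$ whenever $N\ne2$.
\item[(iii)] Let $S$ and $T$ each contain the positive integers prime to $6$. Modulo $48$, add the classes $\pm2,\pm16,\pm20,\pm22$ to $S$. Add the classes $\pm8,\pm10,\pm14,\pm20$ to $T$. Then $D_S(N)=D_T(N)$ whenever $N\ne2$.
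\end{enumerate}
\end{theorem}

\begin{proof}
These are the rows $C=32$, $40$ and $48$ of Lemma \ref{four}.
\end{proof}

We turn to the moduli $C=2n$ with $n$ odd. For $n\in\{15,21,35,39\}$, choose $x\in\frac2n\Z^{12}$ so that the $24$ numbers $e(\pm x_i)$ are the primitive $n$th roots of unity, each taken $24/\varphi(n)$ times. For $n=33$, choose $x\in\frac2n\Z^{12}$ so that they are the primitive $33$rd roots, taken once, and the primitive cube roots, taken twice.

\begin{lemma}\label{five}
For each of these five values of $n$, there is a spinor class $\sss$ such that
\[\theta_{x+\vv}-\theta_{x+\sss}=(\tr x)\,\eta^{12}.\]
The parities of the two cosets are $(\epsilon,\epsilon')=(1,0)$ for $n=15,35$, and $(1,1)$ for $n=21,33,39$.
\end{lemma}

\begin{proof}
The function $\Phi=(F_\vv-F_\sss)[x,0]$ is holomorphic on the upper half plane. By Lemma \ref{mod}, it is invariant under $\Gamma(n^2)$. By the same lemma, it is bounded at all cusps, provided that no coset $jx+\vv$ or $jx+\sss$ with $j\in\Z$ contains a vector of norm less than $1$. In that case $\Phi$ is constant, and it equals $\tr x$ by Lemma \ref{theta}. We show that the proviso holds for one choice of $\sss$.

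Put $r=n/\gcd(j,n)$. The case $r=1$ is clear, so let $r>1$. The squared distances from $jx$ to $\Z^{12}$ and to $(\Z+\frac12)^{12}$ are
\begin{equation}\label{dist}
1-h/r\qquad\text{and}\qquad 1+2h/r.
\end{equation}
Here $h$ is the M\"obius function $\mu(r)$ if $n\ne33$. If $n=33$, then $h=1$ for $r=11$, and $h=-1$ for $r=3,33$. To check \eqref{dist}, note that the primitive $l$th roots of unity, for $l$ odd and squarefree, contribute on average $(1-\mu(l)/l)/24$ each to the first quantity and $(1+2\mu(l)/l)/24$ each to the second.

Since $jx\in\frac2r\Z^{12}$, we have $|jx+\lambda|^2\equiv|jx|^2+|\lambda|^2\pmod{\frac2r\Z}$ for $\lambda\in L^*$. The number $|jx|^2$ lies in $\frac4{r^2}\Z$, and by \eqref{dist} also in $\frac1r\Z$, hence in $\frac4r\Z$. So the norms in $jx+L$ lie in $\frac2r\Z$, and those in the other three cosets lie in $1+\frac2r\Z$.

It follows that the shortest vector of $jx+\Z^{12}$ lies in $jx+L$. It also follows that the other three cosets contain a vector of norm less than $1$ only if $h=-1$, and that this must be a shortest vector of $jx+(\Z+\frac12)^{12}$. When $h=-1$, no $jx_i$ is an integer, so that vector is unique. Its spinor class is determined by the parity of $\sum\lfloor jx_i\rfloor$, that is, by the sign of
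\[\Pi(j)=\prod_{i=1}^{12}2\sin(\pi jx_i)=\prod_{i=1}^{12}\big(e(jx_i/2)-e(-jx_i/2)\big)\in\Z[e(1/n)].\]

We have $\Pi(j)^2=\prod_i(1-e(jx_i))(1-e(-jx_i))$. If $r=n$, this gives $|\Pi(j)|=1$, or $|\Pi(j)|=3$ when $n=33$. If $r$ is prime and $h=-1$, it gives $|\Pi(j)|=r^{12/(r-1)}$. These values are rational, so by Galois conjugation $\Pi(j)$ depends only on $r$.

Changing the sign of $x_1$ if necessary, assume $\Pi(1)>0$. For a prime $p\mid n$ we have $\Pi(p)\equiv\Pi(1)^p\equiv\Pi(1)\pmod p$, and this fixes the remaining signs. The values with $h=-1$ are as follows.
\[
\begin{array}{c|ccccc}
n&15&21&33&35&39\\ \hline
\text{values of }\Pi&-5^3,\ -3^6&7^2,\ 3^6&3,\ 3^6&-7^2,\ -5^3&13,\ 3^6
\end{array}
\]
In each column the signs agree. So all the vectors of norm less than $1$ come from one spinor class, and we let $\sss$ be the other.

Finally, take $j=1$. The shortest vector of $x+\Z^{12}$ is not in $x+\vv$, so $\epsilon=1$. That of $x+(\Z+\frac12)^{12}$ lies in $x+\sss$ exactly when the signs in the table differ from that of $\Pi(1)$. This happens for $n=15$ and $n=35$ only.
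\end{proof}

\begin{theorem}\label{family}
Let $n\in\{15,21,35,39\}$. Take $24/\varphi(n)$ copies of the positive integers prime to $n$. Let $S$ consist of the odd ones and $T$ of the even ones, and let $N\ge2$. If $n=21$ or $39$, then $D_S(N)=D_T(N-3)$. If $n=15$ or $35$, then $D_S(N)$ is the number of partitions of $N-3$ into an even number of distinct elements of $T$. The defect is $24/\varphi(n)$ in all four cases.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{five} and \ref{theta}, with $C=2n$. Here $\tr x=24/\varphi(n)$, and \eqref{dist} gives $\kappa_A=1$ and $\kappa_B=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{nec}, parts (i) and (ii) only require an identity of the stated defect for each modulus. Lemma \ref{four} covers all the multiples of $4$. Theorem \ref{family} covers $C=30,42,70,78$. Lemma \ref{five} with $n=33$, where $\tr x=-1$, covers $C=66$. The other nine moduli $C=2\ell$ are covered by the following published identities, all with $\epsilon=\epsilon'=1$.
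\begin{itemize}
\item Let $\ell\in\{3,5,7,9,13,25\}$. Take $24/(\ell-1)$ copies of the positive integers not divisible by $\ell$, with the even ones in $S$ and the odd ones in $T$. Then $D_S(N)=D_T(N-3)$ for $N\ge4$. This is proved in \cite{SZ2} for $\ell=3,5$. The other cases were conjectured there and proved in \cite{BZ1,BZ2}. The defect, read off at $N=2$, is $24/(\ell-1)$.
\item Let $\ell\in\{1,11,23\}$ and $k=24/(\ell+1)$. Take $k$ copies of the positive integers and $k$ more copies of the positive multiples of $\ell$, with the odd ones in $S$ and the even ones in $T$. Then $D_S(N)=2^{k-1}D_T(N-3)$ for $N\ge3$. See \cite[Theorem 3.2]{SZ2} and \cite[Theorems 6.2 and 7.2]{Be}. The defects, read off at $N=1$, are $24$, $2$ and $1$.
\end{itemize}

By (i) and (ii), the defect $24/\varphi(C)$ occurs for exactly the nine moduli in (iii). Lemma \ref{tight} gives uniqueness.

For (iv), the examples above provide parities $(1,1)$ for every modulus except $30$, $60$ and $70$. For $C=30$, use the last conjecture of \cite{SZ2}, which has $A=(1,3,3,5,5,7,9,9,11,13,15,15)$, $B_i=15-A_{13-i}$, $m=3$ and defect $1$. It is proved in \cite[Theorem 8.1]{BB}. Since $\varphi(70)=24$, the only primitive identity of modulus $70$ and nonzero defect is that of Theorem \ref{family}. It has no zero entries, and its parities are $(1,0)$.
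\end{proof}

\begin{remark}
The hypothesis on the defect cannot be dropped. Take $a=(1,3,5,M-7)$ and $m=1$ in the first formula of Lemma \ref{jacobi}, and use $[a]^\pm_M=[a,\,M+a,\,2M+a]^\pm_{3M}$. For every $M\ge8$, this gives a primitive identity of modulus $3M$ and defect zero.
\end{remark}

\begin{remark}
Theorem \ref{main} leaves finitely many candidates for a primitive identity of nonzero defect. Each can be tested on finitely many coefficients, since \eqref{cos} is an equation between modular forms of weight $6$. We have not carried out this enumeration. Nor have we decided whether the modulus $60$ occurs with nonzero defect and $\epsilon=\epsilon'=1$.
\end{remark}

\end{document}
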